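# Layer potentials and Faber polynomials: a direct proof from one factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jung and Lim expanded the single and double layer potentials and the two Neumann–Poincaré operators of a piecewise $C^{1,\alpha}$ Jordan domain without cusps in terms of Faber polynomials and Grunsky coefficients. We read all four expansions off one factorization $\Psi(t)-z=(t-w)e^{g(t)}$ of the exterior conformal map, by taking its modulus, its argument and its reciprocal. The proof uses no jump relations, no uniqueness theorem for transmission problems, and no Hölder regularity or corner asymptotics of $\Psi$. It works for every rectifiable Jordan curve.

## 1. The theorem

Let $\Omega\subset\mathbb C$ be the interior of a rectifiable Jordan curve $\Gamma$, with arc length $\sigma$ and outward unit normal $\nu$. Let
$$\Psi(w)=w+a_0+a_1w^{-1}+\cdots$$
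map $\{|w|>\gamma\}$ conformally onto $\mathbb C\setminus\overline\Omega$. We quote two classical facts [10, Theorems 2.6 and 6.8, transferred to the exterior by inversion]. Both are already needed to define the densities in the theorem.

* **Carathéodory.** The map $\Psi$ extends to a homeomorphism of $\{|w|\ge\gamma\}$ onto $\mathbb C\setminus\Omega$.
* **F. and M. Riesz.** The function $y(\theta)=\Psi(\gamma e^{i\theta})$ is absolutely continuous, and $h=|y'|$ is positive almost everywhere.

Thus $d\sigma=h\,d\theta$ and $h\nu=-iy'$.

The Faber polynomials $F_m$ and the Grunsky coefficients $c_{m,k}$ are defined by
$$\log\frac{\Psi(t)-z}{t}=-\sum_{m\ge1}\frac{F_m(z)}{m}\,t^{-m}\qquad(|t|\text{ large}),\tag{1}$$
$$E_m(w):=F_m(\Psi(w))-w^m=\sum_{k\ge1}c_{m,k}\,w^{-k}.\tag{2}$$
The $t$-derivative of (1) gives the usual generating function $\Psi'(t)/(\Psi(t)-z)$. That only negative powers occur in (2) is reproved in §3.4.

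The four operators are
$$\mathcal S[\varphi](z)=\frac1{2\pi}\int_\Gamma\ln|\xi-z|\,\varphi(\xi)\,d\sigma(\xi)\qquad(z\in\mathbb C),$$
$$\mathcal D[\varphi](z)=\frac1{2\pi}\int_\Gamma\frac{\langle \xi-z,\nu_\xi\rangle}{|\xi-z|^2}\,\varphi(\xi)\,d\sigma(\xi)\qquad(z\notin\Gamma),$$
$$\mathcal K^*[\varphi](z)=\frac1{2\pi}\,\mathrm{p.v.}\!\int_\Gamma\frac{\langle z-\xi,\nu_z\rangle}{|z-\xi|^2}\,\varphi(\xi)\,d\sigma(\xi)\qquad(z\in\Gamma),$$
and $\mathcal K[\varphi](z)$, the principal value at $z\in\Gamma$ of the integral defining $\mathcal D$. A principal value removes the set $|\xi-z|<\varepsilon$ and lets $\varepsilon\to0$.

For $n\in\mathbb Z$, define densities at the point $y(\theta)$ by
$$\tilde\eta_n=e^{in\theta},\qquad \tilde\zeta_n=\frac{e^{in\theta}}{h(\theta)},\qquad \eta_n=|n|^{-1/2}\tilde\eta_n,\qquad \zeta_n=|n|^{1/2}\tilde\zeta_n,$$
except that $\eta_0=1$ and $\zeta_0=\tilde\zeta_0$. As in [7], $K^{1/2}$ and $K^{-1/2}$ are the Hilbert spaces with orthonormal bases $(\eta_n)$ and $(\zeta_n)$. A function $\varphi$ has coordinates $\frac1{2\pi}\int\varphi\overline{\zeta_n}\,d\sigma$ in the first space and $\frac1{2\pi}\int\varphi\overline{\eta_n}\,d\sigma$ in the second. It belongs to the space when its coordinates are square summable.

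**Theorem.** *Let $\Gamma$ be any rectifiable Jordan curve and let $m\ge1$. For $z\notin\overline\Omega$ write $z=\Psi(w)$.*

**(a)** *$\mathcal S[\tilde\zeta_0]$ equals $\ln\gamma$ on $\overline\Omega$ and $\ln|w|$ outside, and*
$$\mathcal S[\tilde\zeta_m](z)=-\frac1{2m\gamma^m}\begin{cases}F_m(z),&z\in\overline\Omega,\\[1mm] \sum_{k\ge1}c_{m,k}w^{-k}+\gamma^{2m}\,\overline w^{\,-m},&z\notin\overline\Omega.\end{cases}$$

**(b)** *$\mathcal D[1]$ equals $1$ in $\Omega$ and $0$ outside $\overline\Omega$, and*
$$\mathcal D[\tilde\eta_m](z)=\frac1{2\gamma^m}\begin{cases}F_m(z),&z\in\Omega,\\[1mm] \sum_{k\ge1}c_{m,k}w^{-k}-\gamma^{2m}\,\overline w^{\,-m},&z\notin\overline\Omega.\end{cases}$$
*The series in (a) and (b) converge uniformly on $|w|\ge r$, for each $r>\gamma$.*

**(c)** *The following principal values exist almost everywhere. They satisfy $\mathcal K[1]=\frac12$, $\mathcal K^*[\zeta_0]=\frac12\zeta_0$, and*
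$$\mathcal K[\eta_m]=\frac12\sum_{k\ge1}\sqrt{\frac km}\,\frac{c_{m,k}}{\gamma^{m+k}}\,\eta_{-k},\qquad 
\mathcal K^*[\zeta_m]=\frac12\sum_{k\ge1}\sqrt{\frac mk}\,\frac{c_{k,m}}{\gamma^{m+k}}\,\zeta_{-k},$$
*with convergence in $K^{1/2}$ and $K^{-1/2}$ respectively.*

*In each part, the formula for index $-m$ is the complex conjugate of the formula for index $m$.*

For piecewise $C^{1,\alpha}$ curves without cusps, this is the main theorem of Jung and Lim [7, Theorem 5.1], where $w$ is written as $e^{\rho+i\theta}$.

## 2. Earlier work and what is new

**The known proof.** Jung and Lim [7] (see also [8]) write down candidates for the potentials and verify them. Their proof rests on three ingredients.

1. The Kellogg–Warschawski theorem and the asymptotics of $\Psi'$ at corners. These are used to compute the jumps of the candidates and to pass to the boundary in integrals of normal derivatives.
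2. Uniqueness for two transmission problems, which identifies the candidates with the potentials. This needs control at the corners: for $z_0\in\Gamma$, the nonzero function $\operatorname{Re}(z-z_0)^{-1}$ is harmonic off $\Gamma$, decays, and has zero jumps almost everywhere.
3. The jump relations on Lipschitz curves, quoted from Verchota [13].

The shortest version I know is that of Choi, Lim and Shipman [4, §3]. It takes the jump relations and uniqueness as given, and treats only $\mathcal S$ and $\mathcal K^*$ on analytic curves. The expansion has been used for Lipschitz domains in [2]. The recent paper [1, §3.3] also obtains it from the jump relations, referring to Jung and Lim.

**Related results and borrowed ideas.** Wala and Klöckner [14] proved the interior half of (b) by Cauchy's theorem, for piecewise smooth curves. For curves of bounded rotation, formula (5) below is a form of Pommerenke's integral representation of Faber polynomials; see [9]. The link between Neumann–Poincaré eigenvalues and Grunsky matrices goes back to Schiffer [12].

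The function $g$ is Grunsky's classical generating function, and the symmetry and area arguments in §3.4 are classical too [6, Chapter 4]. On smooth curves, the Grunsky expansion has been applied to the logarithmic and double layer kernels, for example in [5] and [11, §6]. The Fourier argument in Lemma 1 is adapted from Chernoff [3].

**What is new.** The proof below evaluates all four integrals from their definitions, and so removes ingredients 1–3 entirely. The key observation is that, for fixed $z\in\Gamma$, the function $g$ is continuous up to the unit circle as soon as $y$ has a nonzero derivative at that one point. Corners elsewhere on the curve then play no role, and $\Psi'$ is never estimated near the boundary.

Beyond the two facts in §1, we use only first-course real and complex analysis. Every property of $F_m$ and $c_{m,k}$ that we need is derived from (1) and (2). The argument also allows cusps and infinitely many corners. I know of no earlier statement of the full theorem for rectifiable curves.

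## 3. Proof

### 3.1. The operators as Fourier coefficients

The kernels are real, so the formulas for negative indices follow by conjugation.

Dilation by $1/\gamma$ replaces $z,\ w,\ F_m(z),\ c_{m,k}$ by $z/\gamma,\ w/\gamma,\ F_m(z)/\gamma^m,\ c_{m,k}/\gamma^{m+k}$. It preserves $\tilde\zeta_m\,d\sigma=e^{im\theta}d\theta$ and commutes with $\mathcal D,\mathcal K,\mathcal K^*$. It subtracts $\ln\gamma$ from the logarithmic kernel, which affects only $\mathcal S[\tilde\zeta_0]$. So we assume $\gamma=1$.

Call $z=y(s)$ *regular* if $y'(s)$ exists and is nonzero, and $s$ is a Lebesgue point of $y'$. Almost every point of $\Gamma$ is regular. In §§3.1–3.3, fix a point $z$ that is either off $\Gamma$ or regular, and put
$$w=0\ \text{ if } z\in\Omega,\qquad w=\Psi^{-1}(z)\ \text{ otherwise}.$$
On the unit circle write $t=e^{i\theta}$, and set
$$M_n[f]=\frac1{2\pi}\int_0^{2\pi}f\,t^n\,d\theta .$$
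If $w=e^{is}$ lies on the circle, $M_n$ means the limit as $\delta\to0$ of the integral with the arc $|\theta-s|<\delta$ removed.

Since $\langle a,b\rangle/|a|^2=\operatorname{Re}(b/a)$ and $h\nu=-iy'$, the definitions become
$$\begin{aligned}
\mathcal S[\tilde\zeta_m](z)&=M_m\big[\ln|y-z|\big],\\
\mathcal D[\tilde\eta_m](z)\ \text{ or }\ \mathcal K[\tilde\eta_m](z)&=M_m\Big[\operatorname{Im}\frac{y'}{y-z}\Big],\\
h(s)\,\mathcal K^*[\tilde\zeta_m](z)&=M_m\Big[\operatorname{Im}\frac{y'(s)}{z-y}\Big].
\end{aligned}\tag{3}$$

Here we have replaced the cutoff $|y-z|<h(s)\delta$ by $|\theta-s|<\delta$. To justify this, note that $y$ is a homeomorphism of the circle onto $\Gamma$ and that $|y(\theta)-z|\sim h(s)|\theta-s|$ as $\theta\to s$. So the two cutoffs differ on a set of measure $o(\delta)$ on which $|\theta-s|\sim\delta$. There the last two kernels in (3) are $O\big((h(s)+|y'-y'(s)|)/\delta\big)$. Their integrals over this set tend to $0$, because $s$ is a Lebesgue point.

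### 3.2. Two lemmas

**Lemma 1 (factorization).** *There is a function $g$, continuous on $|t|\ge1$ and holomorphic on $|t|>1$, such that*
$$\Psi(t)-z=(t-w)\,e^{g(t)}.\tag{4}$$
*Its Laurent series is $g(t)=-\sum_{m\ge1}\frac{b_m}{m}t^{-m}$, where $b_m=F_m(z)-w^m$.*

Thus $b_m=F_m(z)$ for $z\in\Omega$, and $b_m=E_m(w)$ otherwise.

*Proof.* Put $Q(t)=(\Psi(t)-z)/(t-w)$, so that $Q(\infty)=1$. It suffices to show that $Q$ is continuous and zero-free on the closed disc $\{|t|\ge1\}\cup\{\infty\}$, and holomorphic in its interior. We can then take $g=\log Q$ with $g(\infty)=0$. Its series is (1) minus the series of $\log(1-w/t)$.

If $z\in\Omega$ there is nothing to check. Otherwise, since $\Psi$ is injective, only the point $t=w$ needs attention. If $|w|>1$, the singularity is removable and $Q(w)=\Psi'(w)\ne0$.

Let $w=e^{is}$. On the unit circle, $Q$ extends to a continuous function $q$ with $q(w)=y'(s)/(iw)\neq0$. Comparing Fourier coefficients in $(t-w)q=\Psi-z$ gives
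$$\hat q(n-1)=w\,\hat q(n)\qquad(n\ge2).$$
So $|\hat q(n)|$ is constant for $n\ge1$. It tends to $0$, so it is $0$. The Poisson extension $\tilde q$ of $q$ to the exterior disc is therefore holomorphic, as well as continuous up to the circle. The functions $(1-w/t)\tilde q(t)$ and $(\Psi(t)-z)/t$ have the same boundary values, so they agree by the maximum principle. Hence $Q=\tilde q$. ∎

**Lemma 2.** *Let $f(t)=\sum_{n\ge1}f_nt^{-n}$ for $|t|>1$, and put $f_0=0$. Suppose $f$ extends continuously to $|t|\ge1$. When $|w|=1$, allow an exception at $t=w$, provided $(t-w)f(t)\to0$ there. Then*
$$M_m[\operatorname{Re}f]=\frac{f_m}{2},\qquad M_m[\operatorname{Im}f]=\frac{f_m}{2i}\qquad(m\ge0).$$

*Proof.* For $n\in\mathbb Z$, integrate $f(t)t^{n-1}$ over the unit circle, indented outward by a small circular arc about $w$ if $|w|=1$. The small arc contributes $o(1)$. Moving the contour to a large circle gives $M_n[f]=f_n$ for $n\ge1$ and $M_n[f]=0$ for $n\le0$. Hence also $M_m[\bar f]=\overline{M_{-m}[f]}=0$ for $m\ge0$. ∎

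### 3.3. Reading off the four operators

**The modulus of (4) gives $\mathcal S$.** Let $z\notin\Gamma$. On the unit circle,
$$\ln|y-z|=\ln|t-w|+\operatorname{Re}g,\qquad
\ln|t-w|=\begin{cases}0,&w=0,\\ \ln|w|-\operatorname{Re}\sum_{n\ge1}\frac1n(\overline wt)^{-n},&|w|>1.\end{cases}$$
By (3) and Lemma 2, $\mathcal S[\tilde\zeta_0]$ is $0$ inside and $\ln|w|$ outside. For $m\ge1$, $\mathcal S[\tilde\zeta_m]$ is $-b_m/(2m)$ inside and $-(b_m+\overline w^{\,-m})/(2m)$ outside. This is (a) off $\Gamma$.

**The argument of (4) gives $\mathcal D$ and $\mathcal K$.** Differentiating the argument with respect to $\theta$ gives
$$\operatorname{Im}\frac{y'}{y-z}=\operatorname{Re}\frac t{t-w}+\partial_\theta\operatorname{Im}g,\qquad
\operatorname{Re}\frac t{t-w}=\begin{cases}1,&w=0,\\ \frac12,&|w|=1,\\ -\operatorname{Re}\sum_{n\ge1}(\overline wt)^{-n},&|w|>1.\end{cases}$$
The function $g(e^{i\theta})$ is absolutely continuous on closed arcs avoiding $w$, so we may integrate by parts. If $|w|=1$, the boundary terms at $s\pm\delta$ cancel in the limit, because $g$ is continuous. By Lemma 2,
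$$M_m[\partial_\theta\operatorname{Im}g]=-im\,M_m[\operatorname{Im}g]=\begin{cases}0,&m=0,\\ b_m/2,&m\ge1.\end{cases}$$
The cases $w=0$ and $|w|>1$ now give (b). The case $w=e^{is}$ gives
$$\mathcal K[1](z)=\tfrac12,\qquad \mathcal K[\tilde\eta_m](z)=\tfrac12E_m(e^{is})\quad(m\ge1).\tag{5}$$

**The reciprocal of (4) gives $\mathcal K^*$.** Let $w=e^{is}$. Since $y'(s)=iw\,e^{g(w)}$,
$$f(t):=\frac{y'(s)}{z-\Psi(t)}-\frac{iw}{w-t}=\frac{iw}{w-t}\Big(e^{g(w)-g(t)}-1\Big).$$
As $g$ is continuous, Lemma 2 applies to $f$. On the circle, the last kernel in (3) equals $\frac12+\operatorname{Im}f$.

Differentiating (1) in $z$ gives $1/(\Psi(t)-z)=\sum_{m\ge1}F_m'(z)t^{-m}/m$ for large $|t|$. Therefore
$$f_m=iw^m-\frac1mF_m'(z)\,y'(s)=-\frac1m\,\frac d{ds}E_m(e^{is}),$$
and Lemma 2 yields
$$h(s)\,\mathcal K^*[\tilde\zeta_0](z)=\tfrac12,\qquad h(s)\,\mathcal K^*[\tilde\zeta_m](z)=\frac i{2m}\,\frac d{ds}E_m(e^{is})\quad(m\ge1).\tag{6}$$
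In particular, the principal values in (c) exist at every regular point.

### 3.4. The series

For large $|t|$ and $|w|$, the Laurent series of $\Psi$ gives
$$-\sum_{m\ge1}\frac{E_m(w)}m\,t^{-m}=\log\frac{\Psi(t)-\Psi(w)}{t-w}=\log\Big(1-\sum_{j,k\ge1}a_{j+k-1}\,t^{-j}w^{-k}\Big).$$
The right side contains only negative powers of $w$ and is symmetric in $t$ and $w$. This proves the form of (2), together with the identity $k\,c_{m,k}=m\,c_{k,m}$.

The function $E_m$ is holomorphic on $|w|>1$ and continuous on $|w|\ge1$. So (2) converges uniformly on $|w|\ge r>1$, and it is the Fourier series of $E_m(e^{is})=F_m(y(s))-e^{ims}$. The latter function is absolutely continuous, so the Fourier series of its derivative is obtained termwise. By (5) and (6), we have the Fourier series
$$\mathcal K[\tilde\eta_m]\sim\frac12\sum_{k\ge1}c_{m,k}e^{-iks},\qquad 
h\,\mathcal K^*[\tilde\zeta_m]\sim\frac12\sum_{k\ge1}\frac km\,c_{m,k}e^{-iks}=\frac12\sum_{k\ge1}c_{k,m}e^{-iks}.$$
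After normalization, these give exactly the coordinates stated in (c). In both cases the coordinate of index $-k$ is $\frac12\sqrt{k/m}\,c_{m,k}$.

It remains to see that these are square summable. For $r>1$, let $\Omega_r$ be the interior of the analytic curve $\Psi(\{|w|=r\})$. Green's formula and (2) give
$$0\le\iint_{\Omega_r}|F_m'|^2\,dA=\frac1{2i}\oint_{\partial\Omega_r}\overline{F_m}\,dF_m=\pi\Big(mr^{2m}-\sum_{k\ge1}k|c_{m,k}|^2r^{-2k}\Big).$$
Letting $r\downarrow1$ gives $\sum_k\frac km|c_{m,k}|^2\le1$. This completes (c).

### 3.5. The single layer on the curve

Finally we prove (a) at an arbitrary point $z\in\Gamma$, regular or not. For $m\ge0$, let $R_m$ be the right side of (a). It is continuous on $\mathbb C$, because $\overline w^{\,-m}=w^m$ on the unit circle. We have shown that $\mathcal S[\tilde\zeta_m]=R_m$ off $\Gamma$.

Since $\Gamma$ has zero area, for almost every $\varepsilon>0$ the circle $C_\varepsilon$ of radius $\varepsilon$ about $z$ meets $\Gamma$ in a set of length zero. The mean of $\ln|\xi-\cdot\,|$ over $C_\varepsilon$ is $\ln\max(|\xi-z|,\varepsilon)$. Averaging over $C_\varepsilon$ therefore gives
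$$\frac1{2\pi}\int_0^{2\pi}\ln\max\big(|y(\theta)-z|,\varepsilon\big)\,e^{im\theta}\,d\theta=\text{mean of }R_m\text{ over }C_\varepsilon .$$
Fubini's theorem applies because the kernel is bounded above and its means are at least $\ln\varepsilon$.

As $\varepsilon\downarrow0$ through these radii, the right side tends to $R_m(z)$. For $m=0$, monotone convergence shows that $\ln|y-z|$ is integrable. Dominated convergence then gives $\mathcal S[\tilde\zeta_m](z)=R_m(z)$ for every $m\ge0$. The theorem is proved. ∎
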